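# Extremal Betti Numbers of Monomial Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We solve the Upper Bound Problem for monomial ideals asymptotically, in any number $n$ of variables and in every homological degree $i$. The maximal Betti number is a constant fraction of the corresponding face number of a cyclic polytope, and this constant is a computable algebraic number. For large $n$ it drops from $1$ to $0$ at $i=(\pi^2/12)\,n/\log n$.*

## Introduction

Fix a field $\mathbb K$ and an integer $n\ge2$. The Betti numbers of a monomial ideal $M\subset\mathbb K[x_1,\dots,x_n]$ are $\beta_i(M)=\dim\operatorname{Tor}_i(M,\mathbb K)$. The *Upper Bound Problem* of Bayer, Peeva and Sturmfels [BPS, §6] asks for the maximum $\beta_i(n,r)$ of $\beta_i(M)$ over all $M$ with $r$ minimal generators. Equivalently, it asks how many $i$-dimensional faces a simplicial complex on $r$ vertices can have if its order dimension is at most $n$. A resolution of $M$ can be drawn on the boundary of a polytope, and therefore $\beta_i(n,r)$ is at most the number $c_i(n,r)$ of $i$-dimensional faces of the cyclic $n$-polytope with $r$ vertices [BPS, Theorem 6.3].

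Section 1 collects the facts about these resolutions that we need. In Section 2 we prove our first main result: for fixed $n$ and $0\le i\le n-1$,

$$\frac{\beta_i(n,r)}{c_i(n,r)}\;=\;\delta(n,k)+O\big(r^{-1/(n+1)}\big),\qquad k=\min\{i+1,\lfloor n/2\rfloor\}.$$

Here $\delta(n,k)$ is the largest value on a simplex of any polynomial in an explicit finite list. Asymptotically extremal ideals arise from a model of bounded size, by replacing each generator with a long staircase.

In Section 3 we determine the size of this constant. Our second main result says that

$$\log\frac1{\delta(n,k)}\;=\;k\cdot\exp\Big(-\big(\tfrac{\pi^2}{12}+o(1)\big)\frac nk\Big)\qquad\text{as } \frac nk\to\infty,\ \ \frac n{k^2}\to0 .$$

This locates the homological degree at which the cyclic polytope stops being a good estimate. Both results are asymptotic. We do not find $\beta_i(n,r)$ for each individual $r$, and we have no closed formula for $\delta(n,k)$.

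Earlier work has mostly concerned first syzygies. The cyclic bound, less one facet, is attained for $n\le3$, and for $n=4$ precisely when $r\le12$ [BPS, Theorem 6.4]. Hoşten and Morris [HM] decided when $\beta_1(n,r)=\binom r2$. Agnarsson, Felsner and Trotter [AFT] proved $\beta_1(4,r)\sim\frac38r^2$; see [Ag] and [Fe] for further work on that case. Their method rests on the Erdős–Stone theorem for graphs, as does the related work [AFK] on empty boxes. For $n\ge6$ the higher Betti numbers are no longer determined by a graph, and we know of no earlier determination of their leading terms.

## 1. Scarf complexes

A *configuration* is a finite set $V$ with $n$ linear orders $<_1,\dots,<_n$. For distinct points $u,v$ we set
$$S(u,v)=\{\,i\in[n]\mid u>_iv\,\}.$$
A subset $F\subseteq V$ is a *face* if for each $z\in V$ there is an index $i$ such that $z\ge_iv$ for all $v\in F$. The faces form a simplicial complex. We call $V$ *reduced* if every point is a face. For configurations and for simplicial polytopes, $f_k$ denotes the number of faces with $k$ vertices.

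Let $V$ be reduced, and number its points $1,\dots,r$ from the bottom in each order. The resulting exponent vectors minimally generate a generic monomial ideal $M_V$. The faces of $V$ form its *Scarf complex* [BPS, (4.2)].

**Proposition 1.1.** *The number $\beta_{k-1}(n,r)$ is the maximum of $f_k(V)$ over all reduced configurations $V$ with $r$ points.*

**Proof.** The Scarf complex supports the minimal free resolution of $M_V$ [BPS, Theorem 3.2], so $\beta_{k-1}(M_V)=f_k(V)$. Conversely, order the minimal generators of any monomial ideal $M$ by each of their exponents, breaking ties arbitrarily. This gives a reduced configuration $V$, and $\beta_{k-1}(M)\le f_k(V)$ by [BPS, Corollary 5.3]. ∎

The next statement is Scarf's convexity theorem [Sc], applied to the artinian ideal $M_V+\langle x_1^{r+1},\dots,x_n^{r+1}\rangle$. See [BPS, §4] and [Fe, §4].

**Proposition 1.2.** *Let $V$ be reduced with $r$ points. The Scarf complex of $M_V+\langle x_1^{r+1},\dots,x_n^{r+1}\rangle$ is the boundary complex, less one facet, of a simplicial $n$-polytope $P_V$ with $r+n$ vertices. Its faces that avoid the $n$ new vertices are the faces of $V$.*

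Put $m=\lfloor n/2\rfloor$. In Sections 1 and 2 all implied constants depend only on $n$.

**Lemma 1.3.** *For $m\le k\le n$ there is a constant $\gamma=\gamma(n,k)>0$ such that every simplicial $n$-polytope with at most $r+n$ vertices satisfies $f_k=\gamma f_m+O(r^{m-1})$.*

**Proof.** The $h$-vector satisfies $f_k=\sum_{j\le k}\binom{n-j}{k-j}h_j$ and the Dehn–Sommerville equations $h_j=h_{n-j}$ [Zi, §8.3]. Since $f_j=O(r^j)$, we have $h_j=O(r^{m-1})$ for $j<m$, and $h_m=f_m+O(r^{m-1})$. The claim follows with $\gamma=\binom m{k-m}$ for even $n$, and with $\gamma=\binom{m+1}{k-m}+\binom m{k-m-1}$ for odd $n$. ∎

Let $\lambda(n)$ be the number of maximal intersecting families of subsets of $[n]$. We shall use the easy half of the theorem in [HM], which goes back to Spencer [Sp].

**Lemma 1.4.** *If all subsets of $V$ with at most two elements are faces, then $|V|\le\lambda(n)$.*

**Proof.** For each $z$, the sets $S(z,v)$ are nonempty and intersect pairwise. Extend them to a maximal intersecting family. Distinct points $z,v$ receive distinct families, because $S(z,v)$ and $S(v,z)$ are disjoint. ∎

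## 2. Signed configurations

A *signed configuration* is a configuration together with a subset $E_v\subseteq[n]$ for each point $v$. For $v\in F\subseteq V$ let
$$T(v,F)=\{\,i\in[n]\mid v\text{ is the largest element of $F$ under }<_i\,\}.$$
We call $F$ *stable* if it is a face and, for each $v\in F$, the set $T(v,F)$ meets both $E_v$ and its complement. Subsets of stable sets are stable. A stable set remains stable if we delete points outside it, or if we adjoin further linear orders.

**Construction 2.1.** Given positive integers $a_v$, replace each point $v$ by copies $v_1,\dots,v_{a_v}$. In every order the copies form an interval at the position of $v$. They increase in the orders indexed by $E_v$ and decrease in the others. Each copy inherits the set $E_v$. We call the result an *inflation* of $V$. For graphs, substitutions of this kind appear in [AFK] and [AFT].

**Lemma 2.2.** *Let $F$ be stable in $V$. Any set $F'$ consisting of one copy of each point of $F$ is stable in the inflation.*

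**Proof.** If $v'\in F'$ is the copy of $v$, then $T(v',F')=T(v,F)$. So we need only check that $F'$ is a face.

Let $z$ be a copy of a point $u$. If $u\notin F$, then $u$ lies above $F$ in some order, and $z$ lies above $F'$ in that order. If $u\in F$, then $z\ge_iu'$ holds either for all $i\in E_u$ or for all $i\notin E_u$. In both cases one of these indices lies in $T(u,F)$, and it has the required property. ∎

For a probability distribution $w$ on $V$ we set
$$\rho_k(V,w)\;=\;k!\sum_{F\text{ stable},\ |F|=k}\ \prod_{v\in F}w_v .$$
This is the probability that $k$ independent samples are distinct and form a stable set.

**Definition 2.3.** *For $1\le k\le n/2$, let $\delta(n,k)$ be the maximum of $\rho_k(V,w)$ over all signed configurations $V$ with at most $\lambda(n)/2$ points and all probability distributions $w$ on $V$.*

There are finitely many such $V$, and each $\rho_k(V,w)$ is a polynomial in $w$ with integer coefficients. By quantifier elimination over the reals, $\delta(n,k)$ is a computable algebraic number. It is weakly decreasing in $k$, and it is less than $1$ for $k\ge2$.

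The restriction on the number of points costs nothing. The first step of the proof is the weight-shifting argument of [MS] and [FR].

**Proposition 2.4.** *We have $\rho_k(V,w)\le\delta(n,k)$ for every signed configuration $V$ and every $w$. The value $\delta(n,k)$ is positive, and it is attained with positive weights on a configuration in which every point is stable.*

**Proof.** Fix $V$ with a stable $k$-set. Among the distributions maximizing $\rho_k(V,w)$, choose one whose support $W$ is as small as possible. Every point of $W$ lies in a stable $k$-subset of $W$, since otherwise we could delete it and rescale the remaining weights.

Suppose that two points $u,v\in W$ lie in no common stable $k$-subset of $W$. As we move weight between $u$ and $v$, the function $\rho_k$ is affine. We can therefore make one of the two weights zero without decreasing $\rho_k$, contrary to the choice of $W$.

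Thus all points and all pairs are stable in the configuration $W$. Inflate $W$ with all $a_v=2$. By Lemma 2.2, all points of the inflation are faces, and so are all pairs of copies of distinct points. The pair $\{v_1,v_2\}$ is a face as well, because $\{v\}$ is a face and $\emptyset\ne E_v\ne[n]$. Lemma 1.4 gives $2|W|\le\lambda(n)$, and hence $\rho_k(V,w)\le\rho_k(W,w)\le\delta(n,k)$.

It remains to exhibit one stable $k$-set. Take $k$ points, put the $j$th point on top in the orders $2j-1$ and $2j$, and let every $E_v$ consist of the odd indices. ∎

Next we show that signs can always be chosen so that almost all faces are stable.

**Lemma 2.5.** *Every configuration $V$ with $r$ points can be signed so that, for each $k\le n$, only $O(r^{k-1/(n+1)})$ faces with $k$ elements fail to be stable.*

**Proof.** We first note that any set $Y$ of more than $2^{2^n}$ points contains three points $v^+,v,v^-$ with
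$$S(v^+,v)=S(v,v^-).\tag{2.1}$$
Indeed, two points $v^+,v\in Y$ have the same family $\{S(\,\cdot\,,y)\mid y\in Y\}$. The set $S(v^+,v)$ then belongs to the family of $v$, and this provides $v^-$.

Let $t=\lceil r^{1/(n+1)}\rceil$. Cut each order into at most $t$ intervals with at most $\lceil r/t\rceil$ points each. A *box* is an intersection of $n$ intervals, one from each order. Call $v$ *guarded* if its box contains points $v^+,v^-$ satisfying (2.1). In that case fix such a pair and let $E_v=S(v^+,v)$. Sign the other points arbitrarily. Each box contains at most $2^{2^n}$ unguarded points.

Let $F$ be a face whose points are all guarded, and no two of whose points share an interval in any order. We claim that $F$ is stable. Let $v\in F$. Then $v^+\notin F$, so $v^+$ lies above $F$ in some order $<_i$. In particular $i\in E_v$. The other points of $F$ lie below $v^+$ and outside the interval containing $v$ and $v^+$. Hence they lie below $v$, and $i\in T(v,F)$. The same argument with $v^-$ gives an element of $T(v,F)$ outside $E_v$. This proves the claim.

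The number of $k$-sets containing an unguarded point is $O(t^nr^{k-1})$. The number with two points in a common interval is $O(r^k/t)$. Both are $O(r^{k-1/(n+1)})$. ∎

**Theorem 2.6.** *Let $0\le i\le n-1$ and $k=\min\{i+1,\lfloor n/2\rfloor\}$. Then*
$$\beta_i(n,r)\;=\;\big(\delta(n,k)+O(r^{-1/(n+1)})\big)\cdot c_i(n,r).$$

**Proof.** Suppose first that $k=i+1\le m$. Then $c_i(n,r)=\binom rk$. By Proposition 2.4 with uniform weights, a signed configuration with $r$ points has at most $\delta(n,k)r^k/k!$ stable $k$-sets. Lemma 2.5 and Proposition 1.1 give the upper bound.

For the lower bound, take an optimal pair $(V,w)$ as in Proposition 2.4. Inflate it with $a_v=w_vr+O(1)$ and $\sum a_v=r$. By Lemma 2.2 the inflation is reduced, and it has at least $\delta(n,k)r^k/k!-O(r^{k-1})$ stable $k$-sets.

Now suppose that $i+1>m$, and let $\gamma=\gamma(n,i+1)$. Lemma 1.3 gives $c_i(n,r)=\gamma\binom rm+O(r^{m-1})$. For a reduced configuration $V$ with $r$ points we have $f_m(P_V)=f_m(V)+O(r^{m-1})$, and therefore
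$$f_{i+1}(P_V)=\gamma f_m(V)+O(r^{m-1}).$$
Proposition 1.2 and [BPS, Theorem 3.2] show that
$$f_{i+1}(V)\;\le\;f_{i+1}(P_V)\;\le\;\beta_i(n,r+n)+1.$$
Maximize over $V$ and apply the first case with $k=m$. Replacing $r$ by $r+n$ changes the main term by only $O(r^{m-1})$, so the theorem follows. ∎

**Example 2.7.** Let $n=4$, and list the orders from the top as
$$abcd,\qquad badc,\qquad cdab,\qquad dcba .$$
Let $E_v$ consist of the one order in which $v$ is on top. All six pairs are stable, so $\delta(4,2)\ge3/4$. The theorem of [AFT] says that equality holds. ∎

**Example 2.8.** The first case not governed by a graph is $n=6$, $k=3$. Take $E_v=\{1,3,5\}$ for all $v$, and the orders
$$axyzbc,\quad azyxbc,\quad byzxca,\quad bxzyca,\quad czxyab,\quad cyxzab .$$
All triples except $abc$, $axz$, $bxy$ and $cyz$ are stable. Uniform weights give $\delta(6,3)\ge 6\cdot16/6^3=4/9$. Hence there are ideals in six variables with $r$ generators and at least $\frac2{27}r^3-O(r^2)$ second syzygies. We do not know whether this model is optimal. ∎

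## 3. The size of the constant

In this section $n$ and $k$ both vary, and we write $s=n/k$. The number $\pi^2/12$ enters through the decreasing function
$$\varphi(t)=-\log(1-e^{-t}),\qquad \int_0^\infty\varphi(t)\,dt=\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}6 .$$
The integral is halved because a point of a stable set has to be largest in an order of each sign.

**Theorem 3.1.** *If $s\to\infty$ and $s/k\to0$, then*
$$\log\frac1{\delta(n,k)}\;=\;k\cdot e^{-(\pi^2/12+o(1))\,s}.$$

We begin with constructions. Independent random orders do not give the right constant. We instead spread the heights of each point evenly over the orders, as in Latin hypercube sampling [MBC].

**Lemma 3.2.** *For every $a<\pi^2/12$ there is a constant $C$ such that $\delta(n,k)\ge1-5ke^{-as}$ whenever $k\ge C$ and $s\ge C$.*

**Proof.** We use only $2m$ of the orders, divided into two halves of size $m=\lfloor n/2\rfloor$. Set
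$$q=\prod_{j=1}^m\Big(1-\big(1-\tfrac jm\big)^k\Big),\qquad N=\lceil k/q\rceil .$$
Take $N$ points. Each point $v$ chooses a uniformly random bijection $\sigma_v$ from each half to $\{1,\dots,m\}$, all choices being independent. The order $<_i$ lists the points from the top by increasing $\sigma_v(i)$, with ties broken arbitrarily. Let every $E_v$ be the first half.

Fix a point $z$, a set $G$ of at most $k$ other points, and a half. Say that $z$ *fails* in this half if it lies above $G$ in none of its orders. Condition on $\sigma_z$, and let $i_j$ be the order in this half with $\sigma_z(i_j)=j$. If $z$ fails, then for every $j$ some $v\in G$ has $\sigma_v(i_j)\le j$.

These $m$ events are decreasing in disjoint sets of the variables $\sigma_v(i)$. The entries of independent uniform permutations are negatively associated, so the probability that all the events occur is at most the product of their probabilities [JP]. Thus $z$ fails in a given half with probability at most $q$, and in both halves with probability at most $q^2$.

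A $k$-set $F$ is stable unless some $z\in F$ fails against $F\setminus\{z\}$ in one half, or some $z\notin F$ fails against $F$ in both. Hence, for some choice of the bijections, the proportion of $k$-sets that are not stable is at most $2kq+Nq^2\le4kq$. Among $k$ uniform samples there is a repetition with probability at most $k^2/2N\le kq$. Proposition 2.4 gives $\delta(n,k)\ge1-5kq$.

To estimate $q$, fix $\eta>0$ and put $h=(1+\eta)k/m$. For $j\le\eta m/(1+\eta)$ we have
$$(1-j/m)^k\;\ge\;e^{-kj/(m-j)}\;\ge\;e^{-hj}.$$
Summing over these $j$, we obtain
$$-\log q\;\ge\;\sum_j\varphi(hj)\;\ge\;\frac1h\int_h^{\eta k}\varphi(t)\,dt .$$
As $k,s\to\infty$, the integral tends to $\pi^2/6$, and $1/h\sim s/(2+2\eta)$. If $\eta$ is small enough, then $q\le e^{-as}$ for all large $k$ and $s$. ∎

Lemma 3.2 says nothing when $k$ exceeds $e^{as}$. In that range we combine smaller configurations.

**Lemma 3.3.** *Let $k=k_1+\dots+k_t$ and $n\ge n_1+\dots+n_t$, where $1\le k_j\le n_j/2$. Then*
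$$\delta(n,k)\;\ge\;\prod_{j=1}^t\frac{\delta(n_j,k_j)}{e\sqrt{k_j}} .$$

**Proof.** Take optimal weighted configurations $V_j$ on disjoint sets of $n_j$ orders. Extend each order of $V_j$ to $V=\bigsqcup V_j$ by placing all the other points below $V_j$. Choose any remaining orders arbitrarily. A union of stable $k_j$-sets, one from each $V_j$, is stable in $V$. Multiplying the weights on $V_j$ by $k_j/k$, we find
$$\delta(n,k)\;\ge\;\frac{k!}{k^k}\prod_j\frac{k_j^{k_j}}{k_j!}\,\delta(n_j,k_j).$$
Now use $(\ell/e)^\ell\le \ell!\le e\sqrt \ell\,(\ell/e)^\ell$. ∎

For the converse we need two inequalities about finitely many independent Bernoulli variables.

- *Harris' inequality* [Ha]: the probability that several increasing events all occur is at least the product of their probabilities.
- *Finner's inequality* [Fi]: if $g_z$ are nonnegative functions, and each variable is an argument of at most $D$ of them, where $D\ge1$, then $\mathbf E\prod_zg_z^{1/D}\le\prod_z(\mathbf E\,g_z)^{1/D}$.

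**Proposition 3.4.** *Fix $0<\varepsilon<1/4$. If $s$ and $k/s$ are sufficiently large, then*
$$\delta(n,k)\le e^{-X}+2e^{-\varepsilon^2k/2},\qquad\text{where}\quad X=\frac{\varepsilon(1-3\varepsilon)\,k}{8s^3}\,\exp\Big(-\frac{\pi^2s}{12(1-3\varepsilon)^2}\Big).$$

**Proof.** Let $V$ be a signed configuration with $r$ points, where $r$ is large in terms of $n$ and $\varepsilon$. We show that the proportion $\theta$ of its $k$-subsets that are stable satisfies the stated bound. The proposition then follows by taking inflations of an optimal configuration and letting $r\to\infty$.

Choose independent random sets $F_0,F_1,F_2\subseteq V$, which contain each point independently with probabilities
$$\varepsilon k/r,\qquad p=(1-3\varepsilon)k/r,\qquad\varepsilon k/r$$
respectively. Let $F$ be their union. Its expected size is at most $(1-\varepsilon)k$, so Chernoff's bound gives $\mathbf P(|F|>k)\le e^{-\varepsilon^2k/2}$. Given its size, $F$ is uniformly distributed. Subsets of stable sets are stable, so for $j\le k$ the proportion of $j$-sets that are stable is at least $\theta$. Therefore
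$$\theta\;\le\;\mathbf P(F\text{ is stable})+e^{-\varepsilon^2k/2}.\tag{3.1}$$
We expose the three sets in turn.

*The set $F_0$.* Let $U_i$ be the set of points with no point of $F_0$ above them in $<_i$. We shall find a large set $W$ that meets each $U_i$ in few points.

Put $b=\lceil sr/k\rceil\le2sr/k$, and start with $W=V$. For $i=1,\dots,n$ in turn, repeatedly delete the top $b$ points of $W$ under $<_i$, for as long as $W$ has at least $b$ points and this top block misses $F_0$. At the end, $|U_i\cap W|\le b$ for every $i$.

Let $\ell=\lceil\varepsilon r/b\rceil$, so that $\ell\le k/s$. Suppose that at least $\ell$ blocks are deleted. The union of the first $\ell$ blocks is determined by how many of them come from each order. It has at least $\varepsilon r$ points, and it misses $F_0$. The probability of this event is thus at most
$$\binom{n+\ell}{\ell}e^{-\varepsilon^2k}\;\le\;(2es^2)^{k/s}e^{-\varepsilon^2k}\;\le\;e^{-\varepsilon^2k/2}.\tag{3.2}$$

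From now on fix an $F_0$ for which this event does not occur, so that $|W|\ge(1-\varepsilon)r$. Delete from $W$ also the points lying in more than $nb/(\varepsilon r)$ of the sets $U_i$. There are at most $\varepsilon r$ of these, so now $|W|\ge(1-2\varepsilon)r$. Each point of $W$ shares a set $U_i$ with at most
$$\frac{nb^2}{\varepsilon r}\;\le\;D:=\frac{4s^3r}{\varepsilon k}\tag{3.3}$$
points of $W$.

*The set $F_1$.* For $z\in W$ let $I_z=\{i\mid z\in U_i\}$, and let $j_i(z)$ be the number of points of $W$ above $z$ in $<_i$. Let $W'$ consist of those $z\in W$ for which every $j_i(z)$ is positive. Then $|W'|\ge|W|-n\ge(1-3\varepsilon)r$. For fixed $i$ the numbers $j_i(z)$ are distinct, and hence
$$\sum_{z\in W'}\sum_{i\in I_z}\varphi\big(p\,j_i(z)\big)\;\le\;n\sum_{j\ge1}\varphi(pj)\;\le\;\frac{\pi^2n}{6p}.\tag{3.4}$$
Let $H_z$ be whichever of $I_z\cap E_z$ and $I_z\setminus E_z$ contributes less to the inner sum.

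For $z\in W'$ let $A_z$ be the event that, for every $i\in H_z$, some point of $F_1\cap W$ lies above $z$ in $<_i$. By Harris' inequality,
$$\mathbf P(A_z)\;\ge\;\prod_{i\in H_z}\big(1-(1-p)^{j_i(z)}\big)\;\ge\;\exp\Big(-\sum_{i\in H_z}\varphi\big(p\,j_i(z)\big)\Big).$$
The sums in these exponents add up to at most half the bound in (3.4). Convexity of the exponential gives
$$\sum_{z\in W'}\mathbf P(A_z)\;\ge\;|W'|\exp\Big(-\frac{\pi^2n}{12p\,|W'|}\Big)\;\ge\;(1-3\varepsilon)\,r\exp\Big(-\frac{\pi^2s}{12(1-3\varepsilon)^2}\Big)\;=\;2DX.\tag{3.5}$$

*The set $F_2$.* Suppose that $A_z$ occurs and $z\in F_2$. Then $T(z,F)\subseteq I_z\setminus H_z$. This set misses either $E_z$ or its complement, so $F$ is not stable.

Let $g_z=e^{-1}$ if $A_z$ occurs, and $g_z=1$ otherwise. Each point lies in $F_2$ with probability $\varepsilon k/r\ge1/D$. So, given $F_1$, the probability that $F$ is stable is at most $\prod_{z\in W'}g_z^{1/D}$.

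The event $A_z$ depends only on the points of $W$ that share a set $U_i$ with $z$. By (3.3), Finner's inequality applies. Since $\mathbf E\,g_z\le e^{-\mathbf P(A_z)/2}$, we conclude from (3.5) that
$$\mathbf P(F\text{ is stable}\mid F_0)\;\le\;\prod_{z\in W'}(\mathbf E\,g_z)^{1/D}\;\le\;e^{-X}.$$
Together with (3.1) and (3.2), this is the required bound on $\theta$. ∎

**Proof of Theorem 3.1.** Fix $\varepsilon$ as in Proposition 3.4. Our hypotheses imply $X=o(k)$ and $X\ge e^{-o(k)}$. Hence
$$e^{-X/2}-e^{-X}\;\ge\;\tfrac12Xe^{-X}\;\ge\;e^{-o(k)},$$
which eventually exceeds $2e^{-\varepsilon^2k/2}$. Thus $\log(1/\delta(n,k))\ge X/2$. As $\varepsilon$ is arbitrary, this is the lower bound in the theorem.

For the upper bound, fix $0<a'<a<\pi^2/12$, and put $B=\lfloor e^{a's}\rfloor$. Note that $k\to\infty$. If $k\le B$, then $5ke^{-as}\le1/2$ for large $s$, and Lemma 3.2 gives
$$\log(1/\delta(n,k))\le10ke^{-as}.$$

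If $k>B$, write $k$ as a sum of $t=\lceil k/B\rceil\le2k/B$ nearly equal parts $k_j$. These lie between $B/3$ and $B$. Let $n_j=\lfloor sk_j\rfloor$. For large $s$, Lemma 3.2 gives $\delta(n_j,k_j)\ge1-5Be^{-a(s-1)}\ge1/2$. By Lemma 3.3,
$$\log(1/\delta(n,k))\;\le\;\frac{2k}B\log\big(2e\sqrt B\big)\;=\;k\,e^{-(a'+o(1))s}.$$
Since $a'$ can be taken arbitrarily close to $\pi^2/12$, the proof is complete. ∎

We close by comparing a whole resolution with the cyclic polytope.

**Corollary 3.5.** *Fix $\varepsilon>0$ and let $n\to\infty$. The limit*
$$\lim_{r\to\infty}\ \beta_i(n,r)\big/c_i(n,r)$$
*tends to $1$ uniformly for $0\le i\le(\pi^2/12-\varepsilon)\,n/\log n$. It tends to $0$ uniformly for $(\pi^2/12+\varepsilon)\,n/\log n\le i\le n-1$.*

**Proof.** By Theorem 2.6 the limit equals $\delta(n,\min\{i+1,m\})$, which is weakly decreasing in $i$. If $k\sim c\,n/\log n$ for a constant $c>0$, then Theorem 3.1 gives
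$$\log(1/\delta(n,k))=n^{\,1-\pi^2/(12c)+o(1)}.$$
This tends to $0$ for $c<\pi^2/12$, and to $\infty$ for $c>\pi^2/12$. ∎
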